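\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\k}{\Bbbk}
\newcommand{\F}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\oM}{\overline{M}}
\newcommand{\db}{\bar\partial}
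\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Natural comparison of embedded jump loci]{Natural comparison of embedded jump loci for arbitrary families of maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Papadima and Suciu identified the germs at the origin of the $G$-representation variety and the cohomology jump loci of a space with their infinitesimal counterparts, compatibly with finitely many sufficiently connected maps out of that space. We remove the connectivity hypothesis, and obtain identifications which are given by algebraic power series and respect scheme structures and relative jump loci. We then find all quivers of maps for which such a theorem holds. If the Lie algebra of $G$ is nilpotent, every quiver is allowed. Otherwise, the theorem holds if and only if every component of the quiver is a finite rooted tree. For quasi-compact K\"ahler manifolds no restriction is needed: one canonical identification works for all morphisms, all coefficients, and all degrees.
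\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

\subsection{Representation varieties and jump loci}
Let $G$ be a linear algebraic group over $\k=\R$ or $\C$, with Lie algebra $\g$. Let $\iota\colon G\to\GL(V)$ be a rational representation, with tangential representation $\theta$, and fix an integer $q\ge1$. A pointed space $X$ is \emph{$q$-finite} if it has the homotopy type of a connected CW-complex with finite $q$-skeleton. A commutative differential graded algebra (a cdga) $A$ is \emph{$q$-finite} if $A^0=\k$ and $\dim A^{\le q}<\infty$. In this case both the representation variety $\Hom(\pi_1(X),G)$ and the variety of flat connections,
\[
\F(A,\g)=\{\omega\in A^1\otimes\g \mid d\omega+\tfrac12[\omega,\omega]=0\},
\]
are affine schemes of finite type. For $i\le q$ they contain the closed jump loci
\begin{align*}
\VV^i_r(X,\iota)&=\{\rho \mid \dim H^i(X,V_{\iota\circ\rho})\ge r\},\\
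\RR^i_r(A,\theta)&=\{\omega \mid \dim H^i(A\otimes V,d_\omega)\ge r\},
\qquad d_\omega=d+\theta(\omega).
\end{align*}

Suppose $A$ has the same $q$-type as Sullivan's algebra of forms $\Omega(X)$. Building on work of Goldman and Millson \cite{GM}, Dimca and Papadima \cite{DP} found an isomorphism of analytic germs $\F(A,\g)_{(0)}\cong\Hom(\pi_1(X),G)_{(1)}$ which matches the reduced jump loci. Budur and Wang \cite{BW} developed the corresponding theory for jump schemes. The isomorphism comes from a formal one by Artin approximation, so it need not commute with maps.

The main theorem of Papadima and Suciu \cite[Theorem 1.1]{PS} addresses this problem. It concerns a finite family of maps $f\colon X\to X_f$, modeled uniformly by cdga maps $\Phi_f\colon A_f\to A$. If all $f$ and $\Phi_f$ are $(q-1)$-connected, then the analytic isomorphisms can be chosen to commute with the family. Thus the maps must be surjective on fundamental groups (and bijective, once $q\ge2$), they must have a common source, and they must be finite in number. We determine exactly how far these three restrictions can be lifted.

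\subsection{Comparison without connectivity}
The shape of a general family of maps is a quiver $Q$, possibly infinite, with loops and multiple arrows allowed. A \emph{$Q$-family} consists of a pointed space $X_v$ and an augmented cdga $A_v$ for each vertex $v$, together with a pointed map and an augmented map
\[
f_e\colon X_v\to X_w,\qquad \Phi_e\colon A_w\to A_v
\]
for each arrow $e\colon v\to w$. We write $\pi_v=\pi_1(X_v)$, and we denote by $f_e^!$ and $\Phi_e^!$ the induced maps on representations and on flat connections. The family is \emph{uniformly $q$-modeled} if all $X_v$ and $A_v$ are $q$-finite and $\Omega(f_e)\simeq_q\Phi_e$, uniformly in $e$. These are hypotheses (1) and (3) of \cite[Theorem 1.1]{PS}; see Definition \ref{def:unif}.

An \emph{analytic comparison} for the family is a collection of isomorphisms of analytic germs $a_v\colon\F(A_v,\g)_{(0)}\to\Hom(\pi_v,G)_{(1)}$ such that
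\begin{equation}\label{eq:nat}
a_v\circ\Phi_e^!=f_e^!\circ a_w\qquad\text{for every arrow } e\colon v\to w .
\end{equation}
In general, $f_e^!$ does not send jump loci to jump loci \cite[Example 5.9]{PS}. To record its effect on twisted cohomology, we use the relative jump loci
\[
\VV^i_r(f_e,\iota)=\{\rho\in\Hom(\pi_w,G)\mid \dim H^i(X_w,X_v;V_{\iota\circ\rho})\ge r\},
\]
where $X_w$ is replaced by the mapping cylinder, and their analogues $\RR^i_r(\Phi_e,\theta)\subseteq\F(A_w,\g)$. All these loci are given scheme structures in \S\ref{ss:ideals}. A comparison \emph{respects jump loci} if, for all $v$, $e\colon v\to w$, $i\le q$ and $r\ge0$, it restricts to isomorphisms of (possibly non-reduced) germs
\[
a_v\colon\RR^i_r(A_v,\theta)_{(0)}\to\VV^i_r(X_v,\iota)_{(1)},\qquad
a_w\colon\RR^i_r(\Phi_e,\theta)_{(0)}\to\VV^i_r(f_e,\iota)_{(1)}.
\]

A quiver is a \emph{rooted tree} if it has a vertex from which every vertex is reached by exactly one oriented path.

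\begin{theorem}\label{thm:tree}
Let $Q$ be a finite rooted tree. Every uniformly $q$-modeled $Q$-family admits an analytic comparison which respects jump loci and is given by algebraic power series.
\end{theorem}

When all arrows start at the root, this is \cite[Theorem 1.1]{PS} without the connectivity hypothesis and with a stronger conclusion. For instance, the long exact sequence of a pair and induction on $i$ show that, for $\omega$ near $0$, $\rho=a_w(\omega)$ and $i\le q$, the linear maps
\[
H^i(A_w\otimes V,d_\omega)\to H^i(A_v\otimes V,d_{\Phi_e^!\omega})
\quad\text{and}\quad
H^i(X_w,V_{\iota\circ\rho})\to H^i(X_v,V_{\iota\circ f_e^!\rho})
\]
have the same rank. The proof combines a formal comparison of relative jump ideals with Popescu's nested approximation theorem \cite{Po}. The passage from that theorem to rooted trees of algebraic germs is due to Kerner \cite{Ke}.

\subsection{The exact range of the comparison theorem}
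Artin approximation fails for general diagrams of germs; see \cite{Ke} for a discussion. This does not decide our problem, since the diagrams at hand are very special. On one side the maps come from group homomorphisms, on the other they are linear, and the formal equivalence is induced by an equivalence of cdga maps. For abelian $G$, the exponential map is a comparison for all families at once \cite{DP}. Our main result settles the problem for every quiver and every group.

\begin{theorem}\label{thm:class}
Fix a linear algebraic group $G$ over $\k$, a quiver $Q$, and an integer $q\ge1$. The following are equivalent.
\begin{enumerate}
\item\label{c1} For each rational representation $\iota$ of $G$, every uniformly $q$-modeled $Q$-family admits an analytic comparison which respects jump loci.
\item\label{c2} Every uniformly $\infty$-modeled $Q$-family of finite complexes and finite-dimensional cdgas admits an analytic comparison.
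\item\label{c3} The Lie algebra $\g$ is nilpotent, or every connected component of $Q$ is a finite rooted tree.
\end{enumerate}
\end{theorem}

The counterexamples are explicit and do not depend on $G$. If $\g$ is not nilpotent, for instance if $G=\SL_2$, comparison already fails for one self-map of $T^3\vee S^1\vee S^1$, and for two maps with a common target. Furthermore, the finiteness of the family in \cite[Theorem 1.1]{PS} is necessary even if the connectivity hypothesis is kept (Example \ref{ex:epi}). Uniformity cannot be omitted either (Remark \ref{rem:unif}).

\subsection{Quasi-compact K\"ahler manifolds}
The applications in \cite{PS,PS3} mostly concern holomorphic maps. For those, the obstructions disappear. A \emph{K\"ahler pair} $(\oM,D)$ consists of a compact connected K\"ahler manifold, a simple normal crossing divisor $D=\bigcup_j D_j$, and a base point in $M=\oM\setminus D$. We set $D_I=\bigcap_{j\in I}D_j$ and $D_\emptyset=\oM$. A morphism of pairs is a pointed holomorphic map $\oM\to\oM{}'$ sending $M$ into $M'$.

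\begin{theorem}\label{thm:kahler}
Let $\k=\C$. There is a contravariant functor $A$ from K\"ahler pairs to finite-dimensional connected cdgas, joined to $\Omega(M)$ by a natural zig-zag of augmented quasi-isomorphisms, and there are analytic isomorphisms
\[
a\colon \F(A(\oM,D),\g)_{(0)}\to\Hom(\pi_1(M),G)_{(1)},
\]
natural in $(\oM,D)$ and in $G$. These isomorphisms identify the jump loci of all pairs and the relative jump loci of all morphisms, as schemes, for all $\iota$, $i$ and $r$ at once.
\end{theorem}

As a cochain complex, $A(\oM,D)$ is the Gysin complex $\bigoplus_I H^{\bullet-|I|}(D_I)$ underlying Morgan's model \cite{Mo}. For $D=\emptyset$ it is the cohomology algebra. Functorial finite models for algebraic varieties were obtained by Cirici and Horel \cite{CH}.

The closest earlier work is that of Cao, Deng, Hacon and P\u{a}un \cite[Theorems C and D]{CDHP}, which extends \cite{ES}. They give a canonical convergent parametrization of $\Hom(\pi_1(M),\GL_N)_{(1)}$, and they join the logarithmic de Rham complex to the Gysin model by $1$-equivalences, through $\partial$-closed forms. We follow the same scheme, which in the compact case goes back to \cite{DGMS}. The new ingredient is an algebra of logarithmic forms for which this zig-zag consists of quasi-isomorphisms. This gives control of the jump loci in every degree.

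\subsection{Conventions}
Spaces are pointed and path-connected. All cdgas are augmented and have connected cohomology. Analytic germs are the germs of the above schemes, so they need not be reduced, and isomorphisms of real germs can be complexified. We use two standard facts about analytic local algebras: an ideal is determined by its completion, and a morphism is an isomorphism if its completion is. In a group, $[g,h]=ghg^{-1}h^{-1}$.

\section{Nested Artin approximation}\label{sect:artin}

Let $\k\langle x\rangle$ be the ring of power series which are algebraic over $\k[x]$. Such series converge. We use Popescu's theorem in the following form; see \cite{Po} and \cite[Theorem 5.8]{Ro}.

\begin{theorem}\label{thm:popescu}
Let $x=(x_1,\dots,x_m)$ consist of $m$ groups of variables. Suppose a finite system of polynomial equations $E(x,y)=0$ has a formal solution $\hat y$ with $\hat y_j\in\k[[x_1,\dots,x_{n_j}]]$ for each $j$. Then, for every $N$, it has a solution with $y_j\in\k\langle x_1,\dots,x_{n_j}\rangle$ and $y\equiv\hat y\bmod (x)^N$.
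\end{theorem}

The next statement is a version of Kerner's theorem \cite[\S4]{Ke} with marked subschemes. We include the proof.

\begin{prop}\label{prop:approx}
Let $Q$ be a finite rooted tree. For each vertex $v$, let $Y_v$ and $Z_v$ be pointed affine $\k$-schemes of finite type, with finite lists of closed subschemes $Y_v^j$ and $Z_v^j$. For each arrow $e\colon v\to w$, let $P_e\colon Y_w\to Y_v$ and $\bar P_e\colon Z_w\to Z_v$ be pointed morphisms. Suppose there are isomorphisms of formal germs $\alpha_v\colon\widehat Z_v\to\widehat Y_v$ with $\alpha_v(\widehat Z_v^j)=\widehat Y_v^j$ and $\alpha_v\bar P_e=P_e\alpha_w$. Then there are isomorphisms of analytic germs with the same properties, given by algebraic power series.
\end{prop}

\begin{proof}
Embed the schemes in affine spaces, with base points at the origin, and extend $P_e$ and $\bar P_e$ to polynomial maps. Add $Y_v^0=Y_v$ and $Z_v^0=Z_v$ to the lists, and let $I_v^j$ and $\bar I_v^j$ be the ideals of $Y_v^j$ and $Z_v^j$. Let $x_v$ be the coordinates on the ambient space of $Z_v$. Number the vertices $1,\dots,m$ so that $v<w$ for each arrow $v\to w$. Consider the following conditions on vectors of power series $y_v$:
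\begin{align}
g(y_v)&\in(\bar I_v^j) &&\text{for each generator $g$ of $I_v^j$},\label{eq:ap1}\\
y_v-P_e(y_w)&\equiv0 \bmod \big(\bar I_w^0,\ x_v-\bar P_e(x_w)\big) &&\text{for each } e\colon v\to w.\label{eq:ap2}
\end{align}
They become polynomial equations if the coefficients expressing ideal membership are taken as further unknowns. We let $y_v$ and the coefficients in \eqref{eq:ap1} depend on $x_1,\dots,x_v$, and the coefficients in \eqref{eq:ap2} on $x_1,\dots,x_w$. Series representing $\alpha_v(x_v)$ give a formal solution of this type. By Theorem \ref{thm:popescu}, there is an algebraic one with $y_v\equiv\alpha_v$ modulo $(x)^2$.

Define a substitution $s_w$ as follows. If $u$ lies on the path from the root to $w$, replace $x_u$ by the image of $x_w$ under the composite of the maps $\bar P_e$ along the path from $u$ to $w$. Otherwise, replace $x_u$ by $0$. Put $a_w=s_w(y_w)$. This is a vector of algebraic series in $x_w$ alone, congruent to $\alpha_w$ modulo $(x_w)^2$. By \eqref{eq:ap1}, it maps $Z_w^j$ into $Y_w^j$.

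Let $e\colon v\to w$ be an arrow. The vertices $u\le v$ on the path to $w$ are exactly the vertices on the path to $v$. Hence $s_w(y_v)=a_v\circ\bar P_e$. Applying $s_w$ to \eqref{eq:ap2} now gives $a_v\bar P_e=P_ea_w$ on $Z_w$.

Finally, $\alpha_v^{-1}a_v$ induces an endomorphism of the complete local ring of $Z_v^j$ which is the identity on the cotangent space. Such an endomorphism is surjective, hence bijective, as the ring is Noetherian. So $a_v\colon Z_v^j\to Y_v^j$ is an isomorphism of germs for every $j$.
\end{proof}

\section{Formal comparison of jump loci}\label{sect:formal}

In this section we recall the formal isomorphisms constructed in \cite{PS}, and we show that they identify absolute and relative jump ideals.

\subsection{Uniform models}
A cochain map is a \emph{$q$-equivalence} if it induces isomorphisms on $H^{\le q}$ and an injection on $H^{q+1}$; for $q=\infty$ this means a quasi-isomorphism. An \emph{elementary $q$-equivalence} between cdga maps $\Phi_1\colon B_1'\to B_1$ and $\Phi_0\colon B_0'\to B_0$ consists of augmented $q$-equivalences $\psi\colon B_1\to B_0$ and $\psi'\colon B_1'\to B_0'$, and an augmented homotopy
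\begin{equation}\label{eq:elem}
\Psi\colon B_1'\to B_0\otimes\textstyle\bigwedge(t,dt)\quad\text{between $\psi\Phi_1$ and $\Phi_0\psi'$}.
\end{equation}
These generate the relation $\simeq_q$. For $f\colon X\to X'$ and $\Phi\colon A'\to A$, an equivalence $\Omega(f)\simeq_q\Phi$ has two \emph{sides}: a zig-zag $Z$ of $q$-equivalences between $\Omega(X)$ and $A$, and a zig-zag $Z'$ between $\Omega(X')$ and $A'$.

Let $(R,\n)$ be a local Artin $\k$-algebra with residue field $\k$. For a cdga $B$ with augmentation ideal $\widetilde B$, let $\Def(B)$ be the quotient of $\F(B,\g\otimes\n)$ by the gauge group $\exp(\widetilde B^0\otimes\g\otimes\n)$. This group is trivial if $B^0=\k$.

Let $\omega\in\F(\Omega(X),\g\otimes\n)$. For a singular simplex $\sigma\colon\Delta^n\to X$, let $g_\sigma\colon\Delta^n\to\exp(\g\otimes\n)$ be the solution of $dg=g\,\omega_\sigma$ which equals $1$ at the vertex $p_0$. The monodromy $\mon(\omega)$ sends a loop $\gamma$ to the value of $g_\gamma$ at the vertex $p_1$. The following results require no connectivity assumptions.

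\begin{theorem}[{\cite[\S4.4, Theorem 4.8, Lemma 6.2]{PS}}]\label{thm:ps}
Let $X$, $X'$, $A$, $A'$ be $q$-finite.
\begin{enumerate}
\item Augmented $q$-equivalences induce bijections on $\Def$. Thus a zig-zag $Z$ between $\Omega(X)$ and $A$ gives a bijection $\beta_Z\colon\F(A,\g\otimes\n)\to\Def(\Omega(X))$.
\item Monodromy induces a bijection $\Def(\Omega(X))\to\Hom(\pi_1(X),\exp(\g\otimes\n))$. Thus $\alpha_Z=\mon\circ\,\beta_Z$ is an isomorphism from the formal germ of $\F(A,\g)$ at $0$ to that of $\Hom(\pi_1(X),G)$ at $1$.
\item If $Z$, $Z'$ are the sides of an equivalence $\Omega(f)\simeq_q\Phi$, then $\alpha_Z\circ\Phi^!=f^!\circ\alpha_{Z'}$.
\end{enumerate}
\end{theorem}

\begin{definition}\label{def:unif}
A $Q$-family of $q$-finite spaces and cdgas is \emph{uniformly $q$-modeled} if there are zig-zags $Z_v$ of augmented $q$-equivalences between $\Omega(X_v)$ and $A_v$ with the following property. For each arrow $e\colon v\to w$, there is an equivalence $\Omega(f_e)\simeq_q\Phi_e$ whose sides $Z$, $Z'$ satisfy $\beta_Z=\beta_{Z_v}$ and $\beta_{Z'}=\beta_{Z_w}$. We then write $\alpha_v=\alpha_{Z_v}$.
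\end{definition}

For the families considered in \cite{PS}, this is \cite[Definition 6.3]{PS}. By Theorem \ref{thm:ps}, the formal isomorphisms $\alpha_v$ satisfy \eqref{eq:nat}.

\subsection{Jump ideals}\label{ss:ideals}
Let $C$ be a non-negatively graded cochain complex over a commutative ring, with $C^i$ free of finite rank $c_i$ for $i\le q$. Following \cite{BW}, for $i\le q$ we let $J^i_r(C)$ be the ideal generated by the minors of size $c_i-r+1$ of $d^{i-1}\oplus d^i$. In our examples $d^q$ is given by a matrix, which may have infinitely many rows. These ideals commute with base change, and they cut out the loci where $\dim H^i\ge r$.

For a cochain map $\psi\colon C'\to C$, let $\Fib(\psi)$ be the shifted mapping cone, so that $\Fib(\psi)^i=C'^i\oplus C^{i-1}$. We define the schemes $\RR^i_r(A,\theta)$ and $\RR^i_r(\Phi,\theta)$ by applying $J^i_r$ to the complex $(A\otimes V,d_\omega)$ and to $\Fib(\Phi\otimes\id_V)$, with $\omega$ the universal flat connection on $A$ and on $A'$, respectively. We define $\VV^i_r(X,\iota)$ and $\VV^i_r(f,\iota)$ in the same way, from cellular cochains twisted by the universal representation. Here we use CW models with finite $q$-skeleta, and cellular maps.

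The next lemma is a variant of the invariance results in \cite{BW}.

\begin{lemma}\label{lem:inv}
Over a local Artin algebra $(R,\n)$, the definition of $J^i_r(C)$ for $i\le q$ extends to all non-negatively graded complexes of free modules with $\dim H^{\le q}(C/\n C)<\infty$. If a map $C\to C'$ reduces modulo $\n$ to a $q$-equivalence, then $J^i_r(C)=J^i_r(C')$.
\end{lemma}

\begin{proof}
Since $\n$ is nilpotent, a map of free modules which is bijective (or injective) modulo $\n$ is bijective (or split injective). Lift a complement to the cocycles of $C/\n C$ to a free graded submodule $E\subseteq C$. Then $E\oplus dE$ is a contractible subcomplex which splits off in each degree, so it is a direct summand. Thus $C=C_{\min}\oplus E\oplus dE$, where $C_{\min}$ is free and its differential vanishes modulo $\n$. Put $J^i_r(C)=J^i_r(C_{\min})$. This agrees with the previous definition, because $E\oplus dE$ contributes to $d^{i-1}\oplus d^i$ an identity block whose size is its contribution to $c_i$.

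Given $C\to C'$ as in the statement, the induced map $C_{\min}\to C'_{\min}$ reduces modulo $\n$ to the map in cohomology. So it is bijective in degrees at most $q$ and split injective in degree $q+1$. The ideals of minors therefore agree. Taking the identity map shows that they do not depend on choices.
\end{proof}

\begin{prop}\label{prop:formal}
For a uniformly $q$-modeled family, any $\iota$, and all $i\le q$ and $r\ge0$, the isomorphism $\alpha_v$ identifies the formal germs of the schemes $\RR^i_r(A_v,\theta)$ and $\VV^i_r(X_v,\iota)$. For each arrow $e\colon v\to w$, the isomorphism $\alpha_w$ identifies those of $\RR^i_r(\Phi_e,\theta)$ and $\VV^i_r(f_e,\iota)$.
\end{prop}

\begin{proof}
We treat the relative loci. For the absolute ones, omit the second summand of $\Fib$ throughout. Given a cdga map $\Phi\colon B'\to B$ and $\omega\in\F(B',\g\otimes\n)$, put
\[
T(\Phi,\omega)=\Fib\big((B'\otimes V\otimes R,d_\omega)\to(B\otimes V\otimes R,d_{\Phi^!\omega})\big).
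\]
Its reduction modulo $\n$ is $\Fib(\Phi)\otimes V$. A gauge transformation conjugates the covariant derivatives, so the isomorphism type of $T(\Phi,\omega)$ depends only on the class of $\omega$ in $\Def(B')$.

An elementary equivalence \eqref{eq:elem} and a flat connection $\omega$ on $B_1'$ give maps
\[
T(\Phi_1,\omega)\to T(\psi\Phi_1,\omega)\leftarrow T(\Psi,\omega)\to T(\Phi_0\psi',\omega)\to T(\Phi_0,(\psi')^!\omega),
\]
where the middle two evaluate $t$ at the endpoints. Modulo $\n$, each map is a $q$-equivalence, by the five lemma. By Lemma \ref{lem:inv}, all five complexes have the same jump ideals. Following the equivalence $\Omega(f_e)\simeq_q\Phi_e$ step by step, we obtain
\begin{equation}\label{eq:JJ}
J^i_r\big(T(\Phi_e,\omega)\big)=J^i_r\big(T(\Omega(f_e),\omega')\big)
\end{equation}
whenever $\omega\in\F(A_w,\g\otimes\n)$ and $\omega'$ represents $\beta_{Z_w}(\omega)$.

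Next, let $\omega'$ be a flat connection on $\Omega(X)$, for any $X$. For $s\in\Omega^n(X)\otimes V\otimes R$, define a singular cochain by $(\mathcal I s)(\sigma)=\int_{\Delta^n}g_\sigma s_\sigma$, where $g_\sigma$ acts through $\iota$. Since $d(g_\sigma s_\sigma)=g_\sigma(d_{\omega'}s)_\sigma$, Stokes' theorem gives
\[
(\mathcal I d_{\omega'}s)(\sigma)=g_\sigma(p_1)\,(\mathcal I s)(\partial_0\sigma)+\sum_{j\ge1}(-1)^j(\mathcal I s)(\partial_j\sigma).
\]
So $\mathcal I$ is a cochain map to the singular cochains twisted by $\iota\circ\mon(\omega')$. It is natural in $X$, and modulo $\n$ it is the usual integration quasi-isomorphism. Twisted singular and cellular cochains are homotopy equivalent, naturally up to homotopy. By Lemma \ref{lem:inv}, the right side of \eqref{eq:JJ} is therefore the pull-back of the ideal of $\VV^i_r(f_e,\iota)$ along the $R$-point $\alpha_w(\omega)$. The left side is the pull-back of the ideal of $\RR^i_r(\Phi_e,\theta)$ along $\omega$. Now let $\omega$ run through the infinitesimal neighborhoods of $0$, and apply Krull's intersection theorem.
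\end{proof}

We say that $\alpha_v$ \emph{converges} if it is represented by convergent power series. In that case it is the completion of a unique analytic isomorphism.

\begin{corollary}\label{cor:conv}
If all $\alpha_v$ converge, they form an analytic comparison which respects jump loci for every $\iota$.
\end{corollary}

\section{Existence of analytic comparisons}\label{sect:exist}

\subsection{Rooted trees}
\begin{proof}[Proof of Theorem \ref{thm:tree}]
Apply Proposition \ref{prop:approx} to the schemes $\Hom(\pi_v,G)$ and $\F(A_v,\g)$ and the maps $f_e^!$ and $\Phi_e^!$. As marked subschemes, take the absolute and relative jump loci in degrees $i\le q$; they are empty for large $r$, so the lists are finite. The hypotheses hold by Theorem \ref{thm:ps} and Proposition \ref{prop:formal}.
\end{proof}

\begin{remark}\label{rem:unif}
Uniformity is needed whenever $\g\ne0$. Take the same projection $f\colon T^2\to S^1$ twice, and let $\Phi_1,\Phi_2\colon H^\bullet(S^1)\to H^\bullet(T^2)$ be the two coordinate inclusions. Then $\Omega(f)\simeq_\infty\Phi_j$ for both $j$. Since $\Phi_1^!$ and $\Phi_2^!$ have different images near $0$, there is no comparison.
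\end{remark}

\subsection{Nilpotent Lie algebras}
Let $\m(\pi)$ be the Malcev Lie algebra over $\k$ of a finitely generated group $\pi$. For a (topologically) finitely generated Lie algebra $\h$, let $\Gamma_n$ be its (closed) lower central series and $\hat\h$ the corresponding completion. Put $\widehat C(\h)=\varinjlim C(\h/\Gamma_n)$, where $C$ denotes Chevalley--Eilenberg cochains. By Sullivan's theorem \cite{Su}, the $1$-minimal model of a $1$-finite space $X$ is $\widehat C(\m(\pi_1(X)))$.

\begin{prop}\label{prop:nilp}
If $\g$ is nilpotent, then every formal isomorphism $\alpha_Z$ converges.
\end{prop}

\begin{proof}
By \cite[Proposition 4.6]{PS}, we may replace $Z$, without changing $\beta_Z$, by a zig-zag
\[
\Omega(X)\xleftarrow{\ \psi\ }\mathcal M\xrightarrow{\ \bar\psi\ }A,
\]
where $\mathcal M$ is a $q$-minimal model. Flat connections on $\mathcal M$ are the Lie algebra maps defined on $\m=\m(\pi_1(X))$ which vanish on some $\Gamma_n$. If $\g$ has nilpotency class $c$, it follows that $\F(\mathcal M,\g\otimes\n)=\F(N,\g\otimes\n)$, where $N=C(\m/\Gamma_{c+1})$ is finite-dimensional. Hence $\bar\psi^!\colon\F(N,\g)_{(0)}\to\F(A,\g)_{(0)}$ is a formal isomorphism, and thus an analytic one.

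The composite $\alpha_Z\circ\bar\psi^!$ sends $\omega$ to $\mon(\psi^!\omega)$. On each generator of $\pi_1(X)$, this is computed by a linear differential equation on $[0,1]$ whose coefficients depend linearly on $\omega\in N^1\otimes\g$. Its solution is analytic in $\omega$.
\end{proof}

\section{Families with no analytic comparison}\label{sect:obstr}

Throughout this section, except in the proof of Theorem \ref{thm:class}, we assume that $\g$ is not nilpotent. The families we construct are defined over $\k$. In proving that they admit no comparison, we may complexify. By Engel's theorem, some $\ad\xi$ then has a non-zero eigenvalue. We thus fix $\xi,\eta\in\g$ with $[\xi,\eta]=\eta\ne0$, and note that
\begin{equation}\label{eq:borel}
[\exp s\xi,\exp p\eta]=\exp\big((e^s-1)p\eta\big),\qquad \Ad(\exp p\eta)\,\xi=\xi-p\eta .
\end{equation}

\subsection{Uniform models from Malcev Lie algebras}
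The holonomy Lie algebra $\h(A)$ of a $1$-finite cdga $A$ is the Lie algebra which represents the functor $\F(A,-)$. We call a space or a cdga \emph{rationally aspherical} if its minimal model is generated in degree $1$. Formal spaces with Koszul cohomology algebra have this property \cite{PY}. By \cite{Fr}, these include finite products of finite wedges of tori, whose cohomology algebras are quotients of exterior algebras by quadratic monomials. The property is preserved by Hirsch extensions in degree $1$, and hence by passing to principal circle bundles.

\begin{lemma}\label{lem:real}
Consider a $Q$-family of finite complexes and finite-dimensional connected cdgas, all rationally aspherical. Suppose there are isomorphisms $\tau_v\colon\m(\pi_v)\to\hat\h(A_v)$ which intertwine the Lie algebra maps induced by $f_e$ and $\Phi_e$, for all $e$. Then the family is uniformly $\infty$-modeled.
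\end{lemma}

\begin{proof}
Put $\mathcal N_v=\widehat C(\h(A_v))$. By \cite[Theorem 1.4]{PS2}, there is a $1$-minimal model map $\mathcal N_v\to A_v$, natural in $A_v$. By the pointed form of Sullivan's theorem (\cite{Su}, \cite[\S12]{BG}), there is a $1$-minimal model map $\widehat C(\m(\pi_v))\to\Omega(X_v)$, natural in $X_v$ up to augmented homotopy. Using $\tau_v$, we obtain zig-zags $Z_v\colon\Omega(X_v)\leftarrow\mathcal N_v\to A_v$. Both maps are quasi-isomorphisms, by asphericity. For $e\colon v\to w$, the map $\mathcal N_w\to\mathcal N_v$ induced by $\Phi_e$ is elementarily equivalent to both $\Omega(f_e)$ and $\Phi_e$. The sides of the resulting equivalence are $Z_v$ and $Z_w$.
\end{proof}

\subsection{A self-map with divergent linearization}
Let $X=T^3\vee S^1\vee S^1$. Its fundamental group $\pi=\Z^3*F_2$ has generators $g_1,\dots,g_5$, of which the first three commute. Let $f\colon X\to X$ induce the endomorphism which fixes $g_2$ and $g_3$ and sends
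\begin{equation}\label{eq:f}
g_1\mapsto g_1g_2,\qquad g_4\mapsto g_4^2\,[g_3,[g_2,g_1g_4g_1^{-1}]],\qquad g_5\mapsto g_5g_4 .
\end{equation}
Let $A=(H^\bullet(X),0)$. The Lie algebra $\h=\h(A)$ has generators $x_1,\dots,x_5$, subject only to the condition that the first three commute. Let $\Phi$ be the automorphism of $A$ which induces the automorphism
\[
\varphi_0\colon\quad x_1\mapsto x_1+x_2,\qquad x_4\mapsto2x_4,\qquad x_j\mapsto x_j\quad(j=2,3,5).
\]

\begin{lemma}\label{lem:lin}
There is an isomorphism $\tau\colon\m(\pi)\to\hat\h$ which conjugates the map $\varphi$ induced by $f$ to $\varphi_0$.
\end{lemma}

\begin{proof}
Malcev completion preserves free products, so we may identify $\m(\pi)$ with $\hat\h$ by setting $g_j=e^{x_j}$. Then $\varphi=\varphi_0$ on $x_1,x_2,x_3$. In the closed subalgebra generated by $x_1,\dots,x_4$, let $\kk_j$ be the ideal of elements of degree at least $j$ in $x_4$. The map $\varphi$ preserves $\kk_j$, and it acts as $\varphi_0$ on the associated graded space for the total degree. The only eigenvalue of $\varphi_0$ in $x_4$-degree $j$ is $2^j$. Hence $\varphi-1$ is invertible on $\kk_1$, and $\varphi-2$ is invertible on $\kk_2$, with inverses preserving the filtration by total degree.

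The ring $S=\k[[x_1,x_2,x_3]]$ acts on $\kk_1$ through $\ad$. Let $\sigma$ be its automorphism $x_1\mapsto x_1+x_2$. By \eqref{eq:f}, for $u\in S$ we have
\[
\varphi(u\cdot x_4)\equiv P\,\sigma(u)\cdot x_4 \bmod\kk_2,\qquad P=2+(e^{x_3}-1)(e^{x_2}-1)e^{x_1}.
\]
Induction on the degree in $x_1$ shows that $\sigma-1$ maps $S$ onto $x_2S$, degree by degree. Since $\log(P/2)\in x_2S$, there is a series $\ell$ with no constant term such that $\sigma\ell-\ell=-\log(P/2)$. Then $(\varphi-2)(e^\ell\cdot x_4)\in\kk_2$. Correcting $e^\ell\cdot x_4$ by an element of $\kk_2$, we find $x_4'\equiv x_4 \bmod\Gamma_2$ with $\varphi(x_4')=2x_4'$.

Next we solve $g_4\varphi(\kappa)=\kappa$ in $\exp\kk_1$, starting from $\kappa=1$. Suppose $\kappa^{-1}g_4\varphi(\kappa)=e^\delta$, with $\delta\in\kk_1\cap\Gamma_n$. Put $\epsilon=(1-\varphi)^{-1}\delta$. Replacing $\kappa$ by $\kappa e^\epsilon$ replaces $e^\delta$ by $e^{-\epsilon}e^\delta e^{\varphi(\epsilon)}\in\exp\Gamma_{n+1}$, so the process converges. For the limit $\kappa$, the element $x_5'=\log(g_5\kappa)$ is fixed by $\varphi$.

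The assignment $(x_1,\dots,x_5)\mapsto(x_1,x_2,x_3,x_4',x_5')$ defines an endomorphism of $\hat\h$ which is invertible modulo $\Gamma_2$. So it is an automorphism, and its inverse is the required $\tau$.
\end{proof}

The linear map
\[
\nu\colon\F(A,\g)\to\g^3,\qquad \omega\mapsto(\omega(x_2),\omega(x_3),\omega(x_5)),
\]
satisfies $\nu\circ\Phi^!=\nu$, and it is surjective on the Zariski tangent space $\g^5$. We show that it has no topological counterpart.

\begin{lemma}\label{lem:div}
There is no analytic map $H\colon\Hom(\pi,G)_{(1)}\to\g^3$ with $H\circ f^!=H$ whose differential at $1$ is surjective.
\end{lemma}

\begin{proof}
The tangent space at $1$ is $\Hom(\pi,\g)=\g^5$, and $df^!-1$ sends $\zeta$ to $(\zeta_2,0,0,\zeta_4,\zeta_4)$. If $H$ exists, the kernel of $dH$ contains the image of this map, and so equals it, by dimension. Thus some scalar component $h$ of $H$ has $dh(0,0,0,0,\eta)\ne0$.

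Restrict $h$ to the family of representations
\[
(g_1,\dots,g_5)\mapsto\big(\exp s\xi,\ \exp t\xi,\ \exp(\log(1+r)\xi),\ \exp p_1\eta,\ \exp p_2\eta\big).
\]
By \eqref{eq:borel}, the map $f^!$ acts on the parameters by
\[
(s,t,r,p_1,p_2)\mapsto(s+t,\,t,\,r,\,Pp_1,\,p_1+p_2),\qquad P=2+r(e^t-1)e^s .
\]
Let $h_j(s,t,r)$ be the value of $\partial h/\partial p_j$ at $p_1=p_2=0$, and let $\sigma$ now denote the substitution $s\mapsto s+t$. Invariance gives $h_2=\sigma h_2$ and $h_1=P\sigma h_1+\sigma h_2$. Since $h_2(0)\ne0$, the quotient $u=h_1/h_2$ is holomorphic near $0$ and satisfies
\[
u=P\,\sigma u+1 .
\]

Write $u=\sum_n u_n(s,t)r^n$. The functions $u_n$ are holomorphic on a common bidisc, and
\[
(1-2\sigma)u_0=1,\qquad(1-2\sigma)u_n=(e^t-1)e^s\,\sigma u_{n-1}\quad(n\ge1).
\]
The operator $1-2\sigma$ is injective on $\C[[s,t]]$, because $\sigma$ is unipotent in each degree. By induction,
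\[
u_n=-e^{ns}\prod_{j=1}^n\frac{(e^t-1)\,e^{(j-1)t}}{1-2e^{jt}} .
\]
This function has a pole at $t=-(\log2)/n$. For large $n$, this is a contradiction.
\end{proof}

\begin{prop}\label{prop:finite}
Let $Q$ be an oriented cycle (possibly a loop), a pair of parallel arrows $v\rightrightarrows w$, or the quiver $u\to v\leftarrow u'$. There is a $Q$-family as in Lemma \ref{lem:real} which admits no analytic comparison.
\end{prop}

\begin{proof}
In the first two cases, put $(X,A,\tau)$ at every vertex, $(f,\Phi)$ on one arrow, and identity maps on the others. A comparison consists of a single isomorphism $a$ with $a\circ\Phi^!=f^!\circ a$. Then $H=\nu\circ a^{-1}$ contradicts Lemma \ref{lem:div}.

In the third case, put $(X,A,\tau)$ at $u$ and $u'$, and $(X\times X,A\otimes A,\tau\times\tau)$ at $v$. Take the maps $\Delta=(\id,\id)$ and $\Delta'=(\id,f)$, together with the cdga maps $b\otimes b'\mapsto bb'$ and $b\otimes b'\mapsto b\,\Phi(b')$. The latter send a flat connection $(\omega,\omega')$ on $A\otimes A$ to $\omega+\omega'$ and to $\omega+\Phi^!\omega'$. These have the same image under $\nu$. Given a comparison, the maps $H=\nu\circ a_u^{-1}$ and $H'=\nu\circ a_{u'}^{-1}$ therefore satisfy $H\circ\Delta^!=H'\circ(\Delta')^!$. Compose with the maps induced by the two projections $X\times X\to X$. The first gives $H=H'$, and the second gives $H=H'\circ f^!$. Again this contradicts Lemma \ref{lem:div}.
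\end{proof}

\subsection{Infinite families}
Let $F_2\subset F_3$ be the free groups on $g_1,g_2$ and on $g_1,g_2,g_3$. Put
\[
c_0=g_2,\qquad c_k=[g_1,c_{k-1}],\qquad U_n=c_1^{1!}\,c_2^{2!}\cdots c_n^{n!}.
\]
The words $U_n$ converge to an element $U$ of the Malcev completion of $F_2$. Let $\mathbb L$ be the free Lie algebra on $x_1,x_2,x_3$. The assignment
\begin{equation}\label{eq:tau}
g_1\mapsto e^{x_1},\qquad g_2\mapsto e^{x_2},\qquad g_3\mapsto U(e^{x_1},e^{x_2})\,e^{x_3}
\end{equation}
defines an isomorphism $\m(F_3)\to\widehat{\mathbb L}$.

For $n\ge1$, let $M_n=\Z F_2/I^n$, where $I$ is the augmentation ideal. Let $g_1,g_2,g_3$ act on $M_n$ as left multiplication by $g_1,g_2,U_n$. Let $N_n$ be the tensor algebra on $x_1,x_2$ modulo the terms of degree at least $n$. Let $x_1,x_2,x_3$ act on $N_n$ as left multiplication by $x_1,x_2,0$. The expansion $g_j\mapsto e^{x_j}$, $j=1,2$, identifies $M_n\otimes\k$ with $N_n$. This identification is equivariant for \eqref{eq:tau}, since $U$ and $U_n$ act in the same way on $N_n$.

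For a finite set $S$ of positive integers, put $M_S=\bigoplus_{n\in S}M_n$ and $N_S=\bigoplus_{n\in S}N_n$. Viewing $N_S$ as an abelian Lie algebra, set
\[
\pi_S=M_S\rtimes F_3,\qquad\h_S=N_S\rtimes\mathbb L .
\]
The resulting homomorphism $\pi_S\to N_S\rtimes\exp\widehat{\mathbb L}$ is the Malcev completion. Indeed, a homomorphism from $\pi_S$ to a unipotent group extends uniquely to each of the two factors, and the extensions are compatible by Zariski density. So we have isomorphisms $\tau_S\colon\m(\pi_S)\to\hat\h_S$. They commute with the inclusions and the projections associated to $S\subseteq S'$.

The $I$-adic filtration exhibits $\pi_S$ as an iterated central extension of $F_3$ by copies of $\Z$. Hence $\pi_S$ has a finite classifying space $X_S$, equivalent to an iterated principal circle bundle over a wedge of three circles $X_\emptyset$. Let
\[
A_S=H^\bullet(X_\emptyset)\otimes\textstyle\bigwedge N_S^*,\qquad
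d\ell=-\sum_jx_j^*\cdot(\ell\circ x_j)\quad\text{for }\ell\in N_S^*,
\]
with $N_S^*$ in degree $1$. This is an iterated Hirsch extension in degree $1$ of $H^\bullet(X_\emptyset)$. Its Maurer--Cartan equations say that $[\omega(x_j),\omega(y)]=\omega(x_jy)$ and $[\omega(y),\omega(y')]=0$ for $y,y'\in N_S$. Thus $\h(A_S)=\h_S$. The inclusions and projections above are induced by pointed maps and by the evident cdga maps. Any family formed from them satisfies the hypotheses of Lemma \ref{lem:real}.

\begin{prop}\label{prop:infinite}
Let $Q$ be the infinite star $\{0\to n\}_{n\ge1}$, the ray $0\to1\to2\to\cdots$, or the opposite ray $\cdots\to2\to1\to0$. There is a $Q$-family as in Lemma \ref{lem:real} which admits no analytic comparison.
\end{prop}

\begin{proof}
Label the vertex $0$ by $\emptyset$. Label the vertex $n$ by $\{n\}$ for the star, and by $\{1,\dots,n\}$ for the rays. Use the inclusions $\pi_S\to\pi_{S'}$ for the first two quivers, and the projections $\pi_{S'}\to\pi_S$ for the third. Suppose $\{a_S\}$ is a comparison.

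Let $\z$ be the center of $\g$. The restriction of $a_\emptyset\colon\g^3_{(0)}\to G^3_{(1)}$ to $\g^2\times\z$ is an immersion $\gamma=(\gamma_1,\gamma_2,\gamma_3)$. Let $\mathcal O$ be the analytic local ring of $\g^2\times\z$ at $0$, with maximal ideal $\mathfrak p$. We claim that
\begin{equation}\label{eq:claim}
\Ad\gamma_3\equiv\Ad U_n(\gamma_1,\gamma_2)\bmod\mathfrak p^n\qquad\text{for all } n\ge2 .
\end{equation}

Fix $n$, and let $S$ and $S'=S\sqcup\{n\}$ be the labels of the arrow at which $M_n$ first appears. Put $R=\mathcal O/\mathfrak p^n$. Let $\omega\colon\mathbb L\to\g\otimes R$ be the tautological point, so that $\omega(x_3)$ is central. Let $\rho=a_\emptyset(\omega)$ be the corresponding truncation of $\gamma$. For $\zeta\in\g$, extend $\omega$ to a Lie algebra map $\omega_\zeta\colon\h_{S'}\to\g\otimes R[\epsilon]$, where $\epsilon^2=0$, by setting
\[
\omega_\zeta(N_S)=0,\qquad
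\omega_\zeta(y)=\epsilon\,y\big(\ad\omega(x_1),\ad\omega(x_2)\big)\zeta\quad\text{for } y\in N_n .
\]
This is well defined because $\mathfrak p^n=0$ in $R$. Put $\rho_\zeta=a_{S'}(\omega_\zeta)$. Let $t\in\pi_{S'}$ be the element $1\in M_n$; together with $\pi_S$, it generates $\pi_{S'}$. All $\rho_\zeta$ agree modulo $\epsilon$, so
\[
\rho_\zeta(t)=\exp(\epsilon\zeta')\,\rho_0(t)\qquad\text{for some }\zeta'\in\g\otimes R .
\]
Modulo $\mathfrak p$, the point $\omega_\zeta$ is the tangent vector at the origin which vanishes on $\h_S$ and takes the value $\zeta$ on $1\in N_n$. Its image under $da_{S'}$ takes the value $\bar\zeta'=\zeta'\bmod\mathfrak p$ on $t$.

The element $b=U_n^{-1}g_3$ commutes with $t$. We check that $\Ad\rho(b)$ fixes $\zeta'$, and that the linear map $\zeta\mapsto\bar\zeta'$ is injective.

Suppose the arrows are inclusions. By \eqref{eq:nat}, every $\rho_\zeta$ restricts to $\rho$ on $F_3$. So $\rho(b)$ commutes with both $\rho_\zeta(t)$ and $\rho_0(t)$, and hence fixes $\zeta'$. Moreover, $da_{S'}$ identifies the tangent vectors vanishing on $\h_S$ with those vanishing on $\pi_S$. The latter are determined by their value on $t$, which gives injectivity.

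Suppose the arrows are projections. By \eqref{eq:nat}, $\rho_0$ is the pull-back of $\rho$, so $\rho_0(t)=1$. The element $\exp(\epsilon\zeta')$ commutes with $\rho_\zeta(b)$, which equals $\rho(b)$ modulo $\epsilon$. Again $\rho(b)$ fixes $\zeta'$. Moreover, $da_{S'}$ identifies the tangent vectors pulled back from $\h_S$ with those pulled back from $\pi_S$. These are the vectors vanishing on $1\in N_n$ and on $t$, respectively, which gives injectivity.

By Nakayama's lemma, the elements $\zeta'$ generate the $R$-module $\g\otimes R$. Therefore $\Ad\rho(b)=1$, and \eqref{eq:claim} is proved.

Since $U_2$ is a product of commutators, \eqref{eq:claim} for $n=2$ shows that $d\gamma_3$ takes values in $\z$ at the origin. Thus $d\gamma$ is an injective, hence bijective, endomorphism of $\g^2\times\z$. In particular, $(\gamma_1,\gamma_2)$ is a submersion. Lift the map $(s,p)\mapsto(\exp s\xi,\exp p\eta)$ through this submersion, and compose with $\gamma_3$ to get an analytic map $\Theta(s,p)$. By \eqref{eq:borel} and \eqref{eq:claim}, the Taylor series of $\Ad\Theta(s,p)\,\xi$ is
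\begin{equation}\label{eq:euler}
\xi-p\sum_{k\ge1}k!\,(e^s-1)^k\,\eta .
\end{equation}
This series diverges, a contradiction.
\end{proof}

The preceding proof uses the scheme structure of the germs. For the star, there is also an example in which all germs are smooth and all maps are $0$-connected. It satisfies every hypothesis of \cite[Theorem 1.1]{PS} for $q=1$, except that the family is infinite.

\begin{example}\label{ex:epi}
In the free group $F_4$, put $b_0=g_3$ and $b_k=[g_1g_2^{-k},b_{k-1}]$. Let $W(g_1,g_2,g_3)=\prod_{k\ge1}b_k^{k!}$, an element of the Malcev completion. For $n\ge1$, the substitution $g_1=g_2^n$ kills all $b_k$ with $k\ge n$. So we have retractions
\[
f_n\colon F_4\to\langle g_2,g_3\rangle,\qquad g_1\mapsto g_2^n,\quad g_4\mapsto W(g_2^n,g_2,g_3).
\]
In the coordinates $x_j=\log g_j$ for $j\le3$ and $x_4=\log(W^{-1}g_4)$, they induce the linear retractions $x_1\mapsto nx_2$, $x_4\mapsto0$. By Lemma \ref{lem:real}, the corresponding maps between wedges of circles are uniformly modeled by injections of cohomology algebras.

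Suppose there is a comparison, and let $a$ be its isomorphism at the root. The $x_4$-component of $a^{-1}$ is a submersion $G^4_{(1)}\to\g$ which vanishes on the image of each $f_n^!$. The tangent spaces to these images span $\g^3\times0$. So the zero set is the graph of an analytic map $\Theta\colon G^3_{(1)}\to G$, and $\Theta(y^n,y,z)=W(y^n,y,z)$ for all $n$. By \eqref{eq:borel}, the two formal series
\[
\Ad\Theta(\exp s\xi,\exp t\xi,\exp p\eta)\,\xi
\qquad\text{and}\qquad
\xi-p\sum_{k\ge1}k!\prod_{j=1}^k(e^{s-jt}-1)\,\eta
\]
agree on the infinitely many planes $s=nt$. Hence they are equal. At $t=0$ the second one is the divergent series \eqref{eq:euler}, a contradiction.
\end{example}

\subsection{Proof of Theorem \ref{thm:class}}
Assume \eqref{c3}. Then \eqref{c1} follows from Proposition \ref{prop:nilp} and Corollary \ref{cor:conv}, or from Theorem \ref{thm:tree} applied to each component. Clearly, \eqref{c1} implies \eqref{c2}.

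Assume \eqref{c2}, and suppose $\g$ is not nilpotent. A family as in Lemma \ref{lem:real} on a subquiver of $Q$ extends to such a family on $Q$. To extend it, put a point and the cdga $\k$ at each new vertex, and put the constant map and the composite $A_w\to\k\to A_v$ on each new arrow. Consequently, $Q$ has no subquiver of the six types in Propositions \ref{prop:finite} and \ref{prop:infinite}.

By the first proposition, $Q$ has no oriented cycle, and each vertex is the target of at most one arrow. Since $Q$ contains no opposite ray, following arrows backwards from any vertex leads to a unique vertex with no incoming arrow. The two ends of an arrow lead to the same vertex, so each component is a rooted tree. This tree contains no infinite star and no ray. By K\"onig's lemma, it is finite. \qed

\section{Quasi-compact K\"ahler manifolds}\label{sect:kahler}

We now work over $\C$. We construct a functorial model for K\"ahler pairs, and we show that its formal isomorphism $\alpha_Z$ converges.

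\subsection{An algebra of logarithmic forms}
Let $z_1,\dots,z_n$ be local coordinates on $\oM$ with $D=\{z_1\cdots z_k=0\}$, and put $\lambda_j=\log|z_j|^2$. Let $\LL_0$ be the sheaf of algebras generated by the complex-valued real analytic forms and by $dz_j/z_j$, $j\le k$. Let $\LL$ be generated over $\LL_0$ by
\[
\lambda_j^m\,\bar z_j\quad\text{and}\quad\lambda_j^m\,d\bar z_j\qquad(j\le k,\ m\ge1).
\]
This is a subalgebra of Navarro Aznar's logarithmic Dolbeault complex \cite{Na}. It is bigraded, and stable under $\partial$ and $\db$. A morphism of pairs pulls back a local equation of a component of the divisor to a unit times a monomial in $z_1,\dots,z_k$. It follows that $\LL$ does not depend on coordinates and is preserved by pull-back. Put $L=\Gamma(\oM,\LL)$.

A germ of $\LL$ at the origin is uniquely a convergent series, of bounded degree in the $\lambda_j$, in the monomials
\begin{equation}\label{eq:monom}
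\prod_jz_j^{a_j}\,\bar z_j^{\,b_j}\,\lambda_j^{m_j}\Big(\frac{dz_j}{z_j}\Big)^{\epsilon_j}\Big(\frac{d\bar z_j}{\bar z_j}\Big)^{\delta_j}.
\end{equation}
Here all exponents are non-negative and $\epsilon_j,\delta_j\le1$. We require $m_j=\delta_j=0$ if $b_j=0$. For $j>k$, we also require $m_j=0$ and $\epsilon_j\le a_j$. In particular, the coefficients of a section of $\LL$ are locally $p$-integrable for all $p<2$.

\begin{lemma}\label{lem:local}
The sheaves $\LL^{p,q}$ have the following properties.
\begin{enumerate}
\item\label{l1} The complex $(\LL^{p,\bullet},\db)$ is a resolution of $\Omega^p_{\oM}(\log D)$.
\item\label{l2} The $\partial$-cohomology of a stalk of $\LL$ is $\bigoplus_I\frac{dz_I}{z_I}\wedge\overline\Omega_{D_I}$, where $I\subseteq\{1,\dots,k\}$ and $\overline\Omega_{D_I}$ consists of the germs of antiholomorphic forms in the variables $\bar z_j$, $j\notin I$.
\item\label{l3} $H^i(\oM,\LL)=0$ for $i>0$.
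\end{enumerate}
\end{lemma}

\begin{proof}
Both differentials preserve the exponents $a_j$ and $b_j$. The anticommutator of $\db$ and the contraction with $\bar z_j\,\partial/\partial\bar z_j$ acts on \eqref{eq:monom} as $b_j+\partial/\partial\lambda_j$. On the summand where $b_j\ge1$ this operator is invertible, and its inverse preserves convergence, as the degree in $\lambda_j$ is bounded. Such summands are thus $\db$-acyclic. Removing them one variable at a time leaves the part where all $b_j=0$, which is $\Omega^\bullet_{\oM}(\log D)$. This proves \eqref{l1}.

In the same way, the $\partial$-cohomology is that of the part where all $a_j=0$. Split this part according to the set $J=\{j\le k\mid b_j\ge1\}$. Each $j\in J$ contributes the tensor factor $\bigwedge(\lambda_j,\partial\lambda_j)$, whose cohomology is $\C$. Each other $j\le k$ contributes $\bigwedge(dz_j/z_j)$, with zero differential. Summing over $J$ gives \eqref{l2}.

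For \eqref{l3}, filter each stalk by the total degree in the $\lambda_j$. This defines an exhaustive filtration by subsheaves. Taking leading coefficients identifies each graded piece with a finite sum of sheaves $i_*i^{-1}\mathcal E_I$. Here $i$ is the inclusion of $D_I$, and $\mathcal E_I=\prod_{j\in I}(\bar z_j,d\bar z_j)\LL_0$ is a coherent real analytic sheaf. By Theorem B for real analytic manifolds \cite{Ca,Gr}, $\mathcal E_I$ has no higher cohomology on any open set. Passing to the limit over the neighborhoods of $D_I$, we see that the graded pieces are acyclic. Finally, cohomology on the compact space $\oM$ commutes with direct limits.
\end{proof}

By \eqref{l1}, \eqref{l3} and the logarithmic de Rham theorem \cite{De}, restriction to $M$ is a quasi-isomorphism from $L$ to the smooth de Rham algebra $\Omega_{\rm dR}(M)$.

\subsection{A functorial finite model}
Let $K=\ker(\partial\colon L\to L)$, and define
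\[
A(\oM,D)=K/\partial L ,
\]
with the differential induced by $\db$. Both $K$ and $A=A(\oM,D)$ are cdgas, functorial in the pair.

\begin{prop}\label{prop:model}
The maps $L\leftarrow K\to A$ are quasi-isomorphisms. As a complex, $A$ is isomorphic to the Gysin complex $\bigoplus_IH^{\bullet-|I|}(D_I)$. In particular, $A$ is finite-dimensional and $K^0=A^0=\C$.
\end{prop}

\begin{proof}
For a local section $\phi$ of $\LL$, define $\Res_j\phi$ by keeping the monomials whose $j$-th factor is exactly $dz_j/z_j$, and removing this factor from the left. The result is a section of the analogous sheaf on $D_j$. The operators $\Res_j$ anticommute with each other, with $\partial$, and with $\db$. Write $[\phi]$ for the current defined by $\phi$. Apply Stokes' theorem outside the tubes $|z_j|<\varepsilon_j$, and let the $\varepsilon_j$ tend to $0$ in turn. On the $j$-th tube, all other monomials contribute $O(\varepsilon_j|\log\varepsilon_j|^m)$ for some $m$. Separating types, we find
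\begin{equation}\label{eq:res}
\partial[\phi]=[\partial\phi],\qquad \db[\phi]=[\db\phi]+2\pi\ii\sum_j(i_j)_*[\Res_j\phi],
\end{equation}
where $i_j$ is the inclusion of $D_j$. In particular, residues do not depend on coordinates.

Let $e_j$ be anticommuting symbols of type $(1,0)$, and let $\mathcal D_{D_I}$ be the sheaf of currents on $D_I$. Form the double complex $\CC=\bigoplus_Ie_I\,\mathcal D_{D_I}$, with differentials
\[
\partial\qquad\text{and}\qquad\db_\CC=\db-2\pi\ii\sum_j\frac{\partial}{\partial e_j}\,(i_j)_* .
\]
Here $\partial$ and $\db$ anticommute with the $e_j$, and $(i_j)_*$ is the push-forward from $D_I$ to $D_{I\setminus j}$. Let $\Res_I$ be the iterated residue, which removes $dz_I/z_I$ from the left. By \eqref{eq:res}, applied on each $D_I$, the map
\[
\mu\colon\LL\to\CC,\qquad\mu(\phi)=\sum_Ie_I\,[\Res_I\phi],
\]
is a morphism of double complexes.

By Lemma \ref{lem:local}\eqref{l2} and the conjugate Dolbeault lemma for currents, $\mu$ is a $\partial$-quasi-isomorphism on stalks. Indeed, it sends $\frac{dz_I}{z_I}\wedge\psi$ to $e_I\psi$ plus terms in which the current is $\partial$-closed of positive holomorphic degree, hence $\partial$-exact. It is also a $\db$-quasi-isomorphism on stalks. To see this, use Lemma \ref{lem:local}\eqref{l1}, filter $\Omega^p_{\oM}(\log D)$ by weight, and filter $\CC$ by $|I|$. On the graded pieces, $\mu$ induces the Dolbeault resolutions of the sheaves $\Omega_{D_I}^{p-|I|}$. All the sheaves $\LL^{p,q}$ and $\CC^{p,q}$ are acyclic, so both statements hold for the map on global sections, $\mu\colon L\to C$. In particular, $A\cong H(C,\partial)$, and by Hodge theory this is the Gysin complex.

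Consider the exact sequences of $\db$-complexes
\[
0\to(\partial L)^{p,\bullet}\to K^{p,\bullet}\to A^{p,\bullet}\to0,\qquad
0\to K^{p,\bullet}\to L^{p,\bullet}\to(\partial L)^{p+1,\bullet}\to0,
\]
and their analogues for $C$. Since $(\partial L)^{0,\bullet}=(\partial C)^{0,\bullet}=0$, induction on $p$ and the five lemma show that $\mu\colon\partial L\to\partial C$ is a quasi-isomorphism. Filtering $\partial C$ by $|I|$ gives the complexes of $\partial$-exact currents on the compact K\"ahler manifolds $D_I$. These are acyclic, by the $\partial\db$-lemma. Hence $\partial L$ is acyclic. It is the kernel of $K\to A$ and, up to a shift, the cokernel of $K\to L$. So both maps are quasi-isomorphisms.
\end{proof}

Both $\Omega(M)$ and $\Omega_{\rm dR}(M)$ map naturally and quasi-isomorphically to the algebra of compatible smooth forms on the smooth singular simplices of $M$ \cite[\S11]{FHT}. Together with $\Omega_{\rm dR}(M)\leftarrow K\to A$, this gives a natural zig-zag $Z$ of augmented quasi-isomorphisms between $\Omega(M)$ and $A$.

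\subsection{Convergence}
\begin{prop}\label{prop:kconv}
For the above zig-zag $Z$ and any $G$, the isomorphism $\alpha_Z$ converges.
\end{prop}

\begin{proof}
Since $K^0=\C$, Theorem \ref{thm:ps} shows that each $\omega\in\F(A,\g\otimes\n)$ has a unique flat lift $\tilde\omega\in K^1\otimes\g\otimes\n$. Monodromy along smooth loops is defined on each term of the zig-zag other than $A$, and it is invariant under augmented gauge transformations. Thus $\alpha_Z(\omega)$ is the monodromy of the smooth connection $\tilde\omega|_M$.

By Lemma \ref{lem:local}\eqref{l2}, the space $K^{0,1}=A^{0,1}$ consists of the antiholomorphic $1$-forms on $\oM$. Choose a linear section of $K^{1,0}\to A^{1,0}$. Then
\[
\tilde\omega=\beta+\gamma+\partial h ,
\]
where $\beta$ is the $(0,1)$-part of $\omega$, the form $\gamma$ is the chosen lift of its $(1,0)$-part, and $h\in L^{0,0}\otimes\g\otimes\n$ has mean value zero. The $(1,1)$-part of the flatness equation reads
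\[
\db\partial h+[\beta,\partial h]=-\db\gamma-[\beta,\gamma],
\]
with derivatives taken pointwise on $M$. Fix $1<p<2$, and write $W^{l,p}$ for Sobolev spaces. All terms of this equation lie in $W^{0,p}(\oM)$. The forms $h$ and $\partial h$ have no residues. So, by \eqref{eq:res}, $\partial h$ and $\db\partial h$ are also the derivatives of $h$ in the sense of currents.

On functions, the contraction of $\db\partial$ with the K\"ahler form is a non-zero multiple of the Laplacian. Composing the contraction with a multiple of the Green operator, we get a bounded operator $P$, from $(1,1)$-forms in $W^{0,p}$ to functions in $W^{2,p}$, such that $P\db\partial h=h$. Hence
\begin{equation}\label{eq:green}
h+P[\beta,\partial h]=-P\big(\db\gamma+[\beta,\gamma]\big).
\end{equation}

Now regard \eqref{eq:green} as a linear equation for $h\in W^{2,p}(\oM)\otimes\g$, depending polynomially on a parameter $\omega\in A^1\otimes\g$. Since $\beta$ is smooth on $\oM$, the operator $h\mapsto P[\beta,\partial h]$ has norm $O(|\omega|)$. The Neumann series therefore gives a solution $h(\omega)$ which is holomorphic in $\omega$ near $0$. The operator $P$ maps $W^{0,p}(\oM)\cap W^{l,p}_{\rm loc}(M)$ continuously to $W^{l+2,p}_{\rm loc}(M)$, by interior elliptic estimates. Using \eqref{eq:green} repeatedly, we see that $h(\omega)$ is holomorphic with values in $C^\infty(M)\otimes\g$.

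Choose smooth loops generating $\pi_1(M)$. The parallel transports of $\beta+\gamma+\partial h(\omega)$ along them are holomorphic functions of $\omega\in A^1\otimes\g$ near $0$. Over an Artin algebra, \eqref{eq:green} has a unique solution, given by the same Neumann series. Hence the Taylor series of these functions represent $\alpha_Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kahler}]
The zig-zag $Z$ is natural. So every family of morphisms of K\"ahler pairs, together with its image under the functor $A$, is uniformly $q$-modeled for all $q$. By Proposition \ref{prop:kconv} and Corollary \ref{cor:conv}, the maps $a=\alpha_Z$ are analytic isomorphisms which commute with all morphisms and respect all jump loci. They are natural in $G$, because flat lifts and monodromy are.
\end{proof}

\end{document}
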